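# *R*-mode frequencies of slowly rotating relativistic stars: existence of the mode and its post-Newtonian expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for gravitational waves from *r*-modes rely on the mode frequency of a slowly rotating relativistic star. That frequency has been computed by truncating an infinite system of equations. It lies within a dense spectrum, however, and the untruncated system has not been shown to possess the mode. We prove that it does, with metric perturbations included, for every smooth self-bound equation of state. The proof covers all small compactnesses $C=M/R$ outside a set whose measure in $(0,\delta)$ is $O(\delta^2)$. The post-Newtonian series exists to all orders and is asymptotic to the exact eigenvalue, and we find its second-order term in closed form. For other smooth stars we prove existence under explicit nonresonance conditions. We also obtain the second-order term for the Tolman VII model. Its Padé approximant has no fitted parameter and closely follows published frequencies for realistic neutron stars.

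## I. Introduction

The *r*-modes [1] of a rotating star are restored by the Coriolis force and driven unstable by gravitational radiation [2]. Let $\kappa$ be the rotating-frame mode frequency divided by the star's angular velocity $\Omega$. The $l=m=2$ mode radiates at $2-\kappa$ times the spin frequency. In a slowly rotating Newtonian star, $\kappa=\kappa_0=2/3$.

Reference [3] derived the relativistic equations for barotropic stars and found the first post-Newtonian correction for uniform density. Reference [4] solved a truncation of these equations for polytropes. Idrisy, Owen and Jones [5] treated 14 tabulated equations of state (EoS), obtaining $2-\kappa=1.39$–$1.57$ and a quadratic fit in $C$. Reference [6] revised the fit, with values of $\kappa$ about 3% lower. References [7,8] computed the mode numerically in full general relativity, including rapid rotation. As far as we know, neither an existence proof nor an analytic result beyond first order in $C$ is available.

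In this paper we give both. Consider any EoS for which $\epsilon(p)$ is smooth near $p=0$ and $\epsilon(0)>0$, such as the bag model of quark matter. We show that, for most small $C$, the untruncated equations of Ref. [3] have a smooth *r*-mode with
$$
\kappa=\frac23\left[1-\frac8{15}C-\left(\frac{270188}{363825}-\frac{32}{7425}\zeta\right)C^2+O(C^3)\right],\qquad \zeta=\left.\frac{d\epsilon}{dp}\right|_{p=0}. \tag{1}
$$
The linear term is that of Ref. [3]. We also derive the linear term for an arbitrary density profile and the quadratic term for the Tolman VII model.

Several tools come from elsewhere. Polynomial inertial modes go back to Bryan [9]; see Refs. [10,11] for their completeness and for stars of variable density. The reduction of hyperbolic boundary problems to circle maps is due to John and Arnold [12], and was applied to internal waves in Ref. [13]. Our iteration follows the general strategy of Refs. [14] for small divisors.

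Section II describes the obstacles, and Sec. III formulates the problem. Section IV proves a general existence theorem. Section V verifies its hypotheses for self-bound stars and computes the frequencies, and Sec. VI gives our conclusions. We set $G=c=R=1$.

## II. Resonances which affect the *r*-mode frequency

The inertial modes of a uniform Newtonian sphere have frequencies dense in $[-2,2]$, even at fixed $m$. Ordinary perturbation theory therefore does not guarantee that the *r*-mode survives. The post-Newtonian series itself can break down if another mode has frequency exactly $2/3$.

Relativity also bends the characteristics of the mode equation, which is hyperbolic. Their reflections at the surface define a circle map. When such a map has an attracting periodic orbit, related wave problems have a continuous spectrum [15]. We therefore seek the mode on a large set of compactnesses rather than on an interval.

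## III. Formulation

### A. Equilibrium solution

To first order in $\Omega$ the metric is
$$
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Sigma^2-2\Omega(1-\varpi)s^2\,dt\,d\varphi ,
$$
where $d\Sigma^2$ is the unit-sphere metric and $(s,\varphi,z)$ are cylindrical coordinates. The functions $\nu,\lambda,\varpi$ obey the Oppenheimer–Volkoff and Hartle equations. For an integer $n\ge0$, write
$$
\varrho\equiv(\epsilon+p)e^{\nu+\lambda}=Cw\sigma,\qquad w=(1-r^2)^n .
$$

We call a family of stars *smooth* if $\nu,\lambda,\varpi$ and $\sigma>0$ are smooth in $(r^2,C)$ on the closed unit ball $\mathbb B$, with $\nu=\lambda=0$ and $\varpi=1$ at $C=0$. We call it *polynomial* if, in addition, $\sigma$ is constant at $C=0$ and all Taylor coefficients in $C$ are polynomials in $r^2$.

The low-mass stars of a smooth self-bound EoS form a polynomial family with $n=0$. Indeed, the integral forms of the structure equations are contractions with small parameter $\epsilon(0)R^2=3C/4\pi+O(C^2)$, and each order of their iteration integrates polynomials. In the same way, the Tolman VII stars $\epsilon=15C(1-r^2)/8\pi$ form a polynomial family with $n=1$.

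### B. Perturbation equations

We use Cartesian coordinates and flat vector operations. Let $\gamma$ be the spatial metric, and define
$$
g=e^{-2\nu}\gamma,\qquad \mu=e^{3\nu-\lambda}\gamma,\qquad Jv=i\,b\times v,\qquad b=\operatorname{curl}(\varpi e^{-2\nu}e_z\times x).
$$
For the coordinate velocity perturbation $v$ and $A_i=e^{-2\nu}\delta g_{ti}$, the barotropic mode equations are
$$
\operatorname{div}(\varrho v)=0,\qquad \operatorname{curl}(\mu\operatorname{curl}A)=-16\pi\varrho v,\qquad \kappa(gv+A)-Jv=\nabla\Phi . \tag{2}
$$
These are baryon conservation, the $ti$ Einstein equation and the Euler equation.

Expanded in harmonics, they are Eqs. (18)–(22) of Ref. [4]. The first gives its Eq. (19), and the curl of the third gives its Eqs. (21) and (22). The radial part of the second gives its Eq. (18). The axial part is
$$
(e^{3\nu-\lambda}A_l')'-l(l+1)e^{3\nu+\lambda}A_l/r^2=16\pi\varrho U_l,\qquad A_l=e^{-2\nu}h_l ,
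$$
which becomes its Eq. (20) on using pressure isotropy.

Equations (2) are covariant under spatial diffeomorphisms, and a gradient added to $A$ is absorbed in $\Phi$. We work in the symmetry class in which $\Phi\propto e^{2i\varphi}$ is odd in $z$. At $C=0$ we have $J=J_0=2i\,e_z\times$, and the *r*-mode is
$$
\Phi_0=zs^2e^{2i\varphi},\qquad v_0=(\kappa_0-J_0)^{-1}\nabla\Phi_0 .
$$

### C. Boundary conditions

We impose the first two of Eqs. (2) as distributions on $\mathbb R^3$, with $A$ in the homogeneous Sobolev space $\dot H^1$. This gives tangential flow at the surface and the usual matching to a decaying exterior field. Then $A=-16\pi\mathcal G\varrho v$, where
$$
\mathcal G=(\operatorname{curl}\mu\operatorname{curl}-\nabla\operatorname{div})^{-1}:\dot H^{-1}\to\dot H^1 .
$$
The inverse exists because $\mu-1=O(C)$.

Let $\mathcal H$ be the vector fields in our symmetry class with finite energy norm $\|X\|^2=\int_{\mathbb B}w|X|^2$. Let $P$ project onto the closure $\mathcal U$ of the smooth gradients. Its complement $\mathcal X$ consists of the fields with $\operatorname{div}(wX)=0$. For $X=\sigma v\in\mathcal X$, Eqs. (2) become
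$$
(\kappa K-B)X=0,\qquad K=(1-P)(g/\sigma-16\pi C\mathcal Gw),\qquad B=(1-P)J/\sigma . \tag{3}
$$
Both operators are bounded and self-adjoint on $\mathcal X$, and $K>0$ for small $C$. We write $B_0=(1-P)J_0|_{\mathcal X}$.

## IV. Analytic solution

**Theorem 1.** *Suppose that a smooth family satisfies:*

*(a) At $C=0$, the solutions of Eq. (3) with $\kappa=\kappa_0$ are the multiples of $\sigma v_0$.*

*(b) Equation (3) has a formal power series solution in $C$ with smooth coefficients, beginning with $\kappa=\kappa_0+\kappa_1C+\cdots$ and $v=v_0+\cdots$.*

*(c) $\Theta\equiv\kappa_1+\vartheta\neq0$, with $\vartheta$ given by Eq. (7).*

*Then there is a set $\mathcal E$ with $|(0,\delta)\setminus\mathcal E|=O(\delta^2)$ such that, for each $C\in\mathcal E$, Eqs. (2) have an exact solution with $\kappa$ real and $v$ smooth on $\mathbb B$. As $C\to0$ in $\mathcal E$, the formal series is asymptotic to $\kappa$ and, in the energy norm, to $v$.*

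The proof occupies this section. The letter $c$ denotes uniform constants, and $O(L^{-\infty})$ means $O(L^{-j})$ for every $j$.

### A. Polynomial basis

Let $\Pi_N$ project $\mathcal H$ onto polynomial fields of degree at most $N$. We call the range of $\Pi_N-\Pi_{N-1}$ *block $N$*. These projections commute with $J_0$.

They also commute with $P$. To see this, let $X$ have degree at most $N$ and be orthogonal to all gradients of such degree. For $n\ge1$, testing against the gradient of $(1-r^2)\operatorname{div}X-2n\,x\cdot X$ shows that this polynomial vanishes. For $n=0$, test with $(1-r^2)\operatorname{div}X$ and then with $x\cdot X$. In either case $X\in\mathcal X$, so $P$ preserves the range of $\Pi_N$.

We identify $\nabla u\in\mathcal U$ with $u$, so that $\|u\|$ means $\|\nabla u\|$. Define a weaker norm by
$$
\|Du\|^2=\int_{\mathbb B}(1-r^2)^{n-1}|u|^2\quad(n\ge1),\qquad \|Du\|^2=\int_{\mathbb B}|u|^2+\int_{\partial\mathbb B}|u|^2\quad(n=0).
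$$

**Lemma 1.** *The map $D$ is compact. For an orthonormal basis $u_l$ of the gradients in block $N$, $\sum_l\|Du_l\|^2\le c\log N/N$.*

*Proof.* The operator $-(1-r^2)\Delta+2n\,x\cdot\nabla$ does not raise degrees. With weight $(1-r^2)^{n-1}$, its quadratic form is $\|u\|^2$; for $n=0$ we restrict it to polynomials vanishing at $r=1$. Its eigenfunction of degree $d=N+1$ and harmonic index $l$ has eigenvalue $(d-l)(d+l+1)+2nd$.

For $n=0$ we complete the basis with $r^dY_d^2$, for which $\|u\|^2=d\int_{\partial\mathbb B}|u|^2$. In every case $\|Du_l\|^2\le2/[d(d-l+1)]$, which gives the sum. Compactness follows from the eigenvalues when $n\ge1$, and from the Sobolev embedding and trace theorems when $n=0$. ∎

Call a bounded operator $S$ *almost banded* if $\|(1-\Pi_{N+q})S\Pi_N\|=O(q^{-\infty})$ uniformly in $N$, and the same holds for $S^*$. Sums, products and norm-convergent geometric series preserve this property. For a geometric series with ratio of norm below one, keep $\sqrt q$ terms and allow each factor to raise the degree by $\sqrt q$.

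**Lemma 2.** *Multiplication by a smooth matrix, the map $u\mapsto fu$ on $\mathcal U$ for smooth $f$, and the map $X\mapsto\mathcal G(wX)$ are almost banded. The last statement also holds after a smooth near-identity coordinate change that preserves $\mathbb B$ and is the identity for $r\ge2$.*

*Proof.* Smooth multipliers have uniform polynomial approximations of degree $q$ with error $O(q^{-\infty})$.

The eigenfunctions in Lemma 1 of degree $d$ are orthogonal, with weight $w$, to polynomials of degree below $d-2$. Thus $\nabla u\mapsto u$ and its adjoint shift degrees by bounded amounts. The product rule gives the second claim.

For the third, say that a field on $\mathbb R^3$ has degree at most $N$ if it is such a polynomial inside $\mathbb B$ and its Cartesian components contain only harmonics $l\le N$ outside. Put $\mathcal G_0=(-\Delta)^{-1}$ and $\mathcal R=\operatorname{curl}\mathcal G_0\operatorname{curl}$. Then
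$$
\mathcal G=\mathcal G_0-\mathcal G_0\operatorname{curl}(\mu-1)[1+\mathcal R(\mu-1)]^{-1}\operatorname{curl}\mathcal G_0 . \tag{4}
$$
Each flat operator here raises the degree by a bounded amount. Indeed, its output has bounded harmonic content and a polynomial Laplacian inside $\mathbb B$, so it is a polynomial there. The multiplier $\mu-1$ has uniform approximations of degree $q$ with error $O(q^{-\infty})$, taken separately inside and outside. Truncating the geometric series proves the claim for $\mathcal Gw$, which is self-adjoint on $\mathcal H$. ∎

### B. Straightening the characteristics

Let $\mathcal M=(\kappa g-J)^{-1}$, with $p=(C,\kappa)$ near $p_0=(0,\kappa_0)$. In the cylindrical frame its meridional block $\mathcal M^{ab}$, $a,b\in\{s,z\}$, and its $\varphi\varphi$ entry are real. Its mixed entries are imaginary.

Allow $s$ to take both signs. Then $\mathcal M^{ab}$ is a Lorentzian form on the unit disc, invariant under both coordinate reflections. At $C=0$ its null covectors are $d\ell_\pm$, where
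$$
\ell_\pm=z\sin\theta\pm s\cos\theta,\qquad \kappa=2\sin\theta .
$$

Extend the coefficients slightly beyond the disc. Integrating the null line field gives a smooth function $a_+$ near $\ell_+$ with $da_+$ null. We choose it proportional to $\ell_+$ on the line through the origin along $\nabla\ell_+$, with maximum one on the disc. It is odd under $(s,z)\to(-s,-z)$. Put $a_-(s,z)=a_+(-s,z)$.

On the boundary $(s,z)=(\cos\alpha,\sin\alpha)$, the function $a_+$ has one maximum and one minimum, both nondegenerate. Exchanging points with equal $a_+$ therefore defines a smooth involution $I$. The circle map $F_p(\alpha)=I(-\alpha)$ depends smoothly on $p$ and equals $\alpha+2\theta$ at $C=0$. For general $p$ we define $2\theta$ to be its rotation angle, and set $k=2\sin\theta$.

We use two published results.

* **Linear forms in logarithms** [16]. If $e^{i\theta_0}$ is algebraic and not a root of unity, then $|\theta_0/\pi-j/q|\ge2c_0q^{-\tau_0}$ for all fractions $j/q$, with some $c_0,\tau_0>0$. This applies to $\sin\theta_0=1/3$, since $2\cos2\theta_0=14/9$ is not an algebraic integer.
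* **Smooth linearization** [17]. Consider smooth circle diffeomorphisms that are bounded in every $C^j$ norm, sufficiently close to rotations, and have rotation numbers in a fixed Diophantine class. They are conjugate to rotations, and the conjugacies and their inverses are bounded in every $C^j$ norm.

Let $\mathcal D$ be the set of $\theta$ with $|\theta/\pi-j/q|\ge c_0q^{-2\tau_0-2}$ for all $j/q$. An excluded interval can come within $\delta$ of $\theta_0$ only if $q^{-\tau_0}\le c\delta$. Summing lengths shows that $\mathcal D$ omits measure $O(\delta^2)$ there.

For $\theta\in\mathcal D$, write $F_p(h_p(\alpha))=h_p(\alpha+2\theta)$ with $h_p(0)=0$. The map $F_p$ commutes with translation by $\pi$ and is inverted by $\alpha\to-\alpha$. Uniqueness of the conjugacy then shows that $h_p$ commutes with both operations.

We need control of the dependence on $p$. Call a quantity $Q(p)$ *regular* if, for a fixed linear map $Q_1$,
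$$
Q(p')-Q(p)=Q_1\Delta p+O(\delta|\Delta p|),\qquad \Delta p=p'-p , \tag{5}
$$
whenever $p,p'$ are within $O(\delta)$ of $p_0$ and have angles in $\mathcal D$. For functions we require this in every $C^j$ norm.

Both $\theta$ and $h_p$ are regular. Write $h_p^{-1}F_{p'}h_p(\alpha)=\alpha+2\theta+e(\alpha)$, so that $e=O(|\Delta p|)$ and $\theta'-\theta=O(|\Delta p|)$. With $h_p^{-1}h_{p'}=\mathrm{id}+\eta$, we have
$$
\eta(\alpha+2\theta')-\eta(\alpha)=e(\alpha+\eta(\alpha))-2(\theta'-\theta). \tag{6}
$$
Fourier inversion gives $\eta=O(|\Delta p|)$, and in particular $h_p=\mathrm{id}+O(\delta)$. Hence $e(\alpha+\eta)=\partial_pF|_{p_0}\Delta p+O(\delta|\Delta p|)$. The inverse difference operators at $\theta'$ and $\theta_0$ differ by $O(\delta)$, with a fixed loss of derivatives. The mean and the remaining Fourier modes of Eq. (6) now give Eq. (5).

In particular, $\Delta k=\Delta\kappa+\vartheta\Delta C+O(\delta|\Delta p|)$ for a constant $\vartheta$. By continuity of the rotation number, each admissible $k$ determines a unique $\kappa(C,k)$ for every small $C$. From now on we use $p=(C,k)$ as parameters.

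To compute $\vartheta$, write $\varpi=1-C\eta_1+\cdots$, $\lambda=C\lambda_1+\cdots$ and $t=r^2$. A meridional covector $\xi$ is null when
$$
\kappa^2e^{-4\nu}(\xi_r^2+e^{2\lambda}\xi_\perp^2)=(b\cdot\xi)^2 .
$$
Consider the unperturbed chord $\ell_+=\cos\alpha$, with arclength $\tau\in(-\sin\alpha,\sin\alpha)$. Since $r\nu'=C\lambda_1+O(C^2)$, a unit null covector satisfies
$$
2\xi_z=\kappa\left[1+C\left(\eta_1+\tau^2\left(\frac{2\lambda_1}{t}+\frac{d\eta_1}{dt}\right)\right)\right]
$$
to first order, apart from a term odd in $\tau$. The sum of the chord's two endpoint angles shifts by twice the mean tilt of $\xi$ along it. Averaging over chords, as the mean of Eq. (6) prescribes, gives
$$
\vartheta=\kappa_0\int_0^\pi\frac{d\alpha}{\pi}\int_{-\sin\alpha}^{\sin\alpha}\frac{d\tau}{2\sin\alpha}\left[\eta_1+\tau^2\left(\frac{2\lambda_1}{t}+\frac{d\eta_1}{dt}\right)\right]_{t=\cos^2\alpha+\tau^2}. \tag{7}
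$$

We now construct the coordinates. The function $a_+(h_p(\alpha))$ is even about $\alpha=\theta$, so it equals $\Gamma(\cos(\alpha-\theta))$ for a smooth odd $\Gamma$ near the identity. Extend $\Gamma-\mathrm{id}$ beyond $[-1,1]$ by a fixed linear extension operator preserving oddness. Define $\chi$ by
$$
a_\pm\circ\chi=\Gamma\circ\ell_\pm ,
$$
where $\ell_\pm$ now uses the rotation angle $\theta$.

The map $\chi$ is near the identity, equals $h_p$ on the boundary, and commutes with both reflections. By Whitney's theorem on even functions [18], it rotates into a smooth axisymmetric diffeomorphism of $\mathbb B$. Cut $\chi-\mathrm{id}$ off outside $\mathbb B$ so that it vanishes for $r\ge2$. The resulting map is regular in $p$ and is the identity at $C=0$.

Pull Eqs. (2) back by $\chi$, marking the new coefficients with tildes and forming $\mathcal G$ from $\tilde\mu$. We still have $\tilde\varrho=Cw\tilde\sigma$ with $\tilde\sigma$ smooth and positive. The meridional block of $\tilde{\mathcal M}$ now has the same null covectors as that of $\mathcal M_0(k)=(k-J_0)^{-1}$. There is therefore a smooth, positive, regular $f$ with
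$$
f^2\tilde\sigma\tilde{\mathcal M}^{ab}=\mathcal M_0(k)^{ab}. \tag{8}
$$

### C. The reduced equation

The operator $\mathcal L=\kappa\tilde g-\tilde J-16\pi\kappa\mathcal G\tilde\varrho$ is close to $\kappa_0-J_0$ and hence invertible. Define the self-adjoint operator $H(p)$ on $\mathcal U$ by
$$
\langle u',Hu\rangle=\int w\tilde\sigma\,\overline{\nabla(fu')}\cdot\mathcal L^{-1}\nabla(fu).
$$
If $Hu=0$, then $v=\mathcal L^{-1}\nabla(fu)$ solves the transformed Eqs. (2). The operator $H$ is regular in operator norm, and it is almost banded by Lemma 2.

**Lemma 3.** *We have $H=H_0(k)+T(p)$, where $H_0(k)=P\mathcal M_0(k)P$ preserves each block and*
$$
|\langle u',T(p)u\rangle|\le c\|Du'\|\|Du\| .
$$
*The same bound holds for $T(p')-T(p)$ with an extra factor $|\Delta p|$.*

*Proof.* Expand
$$
\mathcal L^{-1}=\tilde{\mathcal M}+16\pi\kappa\tilde{\mathcal M}\mathcal G(1-16\pi\kappa\tilde\varrho\tilde{\mathcal M}\mathcal G)^{-1}\tilde\varrho\tilde{\mathcal M}.
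$$
Integration by parts against a field in $\dot H^1$ gives $\|w\tilde\sigma\tilde{\mathcal M}\nabla(fu)\|_{\dot H^{-1}}\le c\|Du\|$. For $n=0$ the surface term is controlled by the trace theorem. This bounds the contribution of the second term.

In the first term, use $\nabla u=(\partial_su,2iu/s,\partial_zu)$. Equation (8) cancels all terms with two meridional derivatives against $H_0$. Since the mixed entries are imaginary, the remainder is
$$
\int w\left[Z\,\bar u'u+s^{-1}Z^a\partial_a(\bar u'u)\right]d^3x .
$$
Smoothness and axisymmetry make $Z^s$ even and $Z^z$ odd in $s$. The function $Z$ is bounded. Indeed, the $\varphi\varphi$ entry of $f^2\tilde\sigma\tilde{\mathcal M}-\mathcal M_0$ equals its vanishing $ss$ entry on the axis, and so is $O(s^2)$.

Integrate by parts with measure $s\,ds\,dz$. There is no axis term because $u$ vanishes there. The parities make both $s^{-1}\partial_aZ^a$ and $s^{-1}(sZ^s+zZ^z)$ bounded. The resulting volume and surface terms are at most $c\|Du'\|\|Du\|$. All coefficients are regular, so the same estimates apply to differences. ∎

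By (a), the kernel of $H(p_0)$ is spanned by a unit vector $u_0\propto\sigma^{1/2}\Phi_0$. Let $b_C$ and $b_k$ be the expectation values in $u_0$ of the two linear coefficients of $H$ in Eq. (5). At $C=0$, $f$ is independent of $k$ and $\partial_k\mathcal M_0=-\mathcal M_0^2$. Thus $b_k<0$.

### D. Finding $\kappa$

Fix a small $\delta$ and consider admissible $k$ in the window
$$
\delta/2<(k-\kappa_0)\operatorname{sgn}\Theta\le\delta .
$$
Take $L\ge\delta^{-10}$ and $C=O(\delta)$. Put $\mathcal U_L=\Pi_L\mathcal U$, and let $\mathcal U_L^\perp$ be its subspace orthogonal to $u_0$. These spaces have dimension $O(L^2)$.

**Lemma 4.** *Outside a set of $k$ of measure $O(L^{-1/5})$, every $u\in\mathcal U_L$ with $\|u\|\le2$ and $\Pi_LHu=0$ satisfies $\|Hu\|=O(L^{-\infty})$.*

*Proof.* Consider the blocks with $L-\sqrt L<N\le L$. They contain $O(L^{3/2})$ orthonormal eigenvectors $X_i$ of $B_0$, with eigenvalues $k_i$. On these blocks the Schur complement formula gives
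$$
H_0(k)^{-1}=k-PJ_0P-\sum_i\frac{|PJ_0X_i\rangle\langle PJ_0X_i|}{k-k_i}.
$$
Put $w_i=\|DPJ_0X_i\|^2$. Lemma 1 gives $\sum_iw_i\le cL^{-1/2}\log L$.

First remove the $k$ within $L^{-3}$ of any $k_i$. The integral of $\sum_iw_i/|k-k_i|$ over the rest is at most $cL^{-1/2}\log^2L$. Next remove the $k$ for which this sum exceeds $L^{-1/4}$. The total measure removed is $O(L^{-1/5})$. On any collection of these blocks we now have
$$
\|H_0^{-1}\|\le cL^3,\qquad \|DH_0^{-1}D^*\|\le cL^{-1/4}.
$$

Let $q=\lfloor L^{1/4}\rfloor$, and let $Q_j$ project onto degrees in $(L-jq,L]$. For $j<q$, almost bandedness gives
$$
Q_ju=-H_0^{-1}Q_jTQ_{j+1}u+O(L^{-\infty}).
$$
By Lemma 3,
$$
\|DQ_ju\|\le cL^{-1/4}\|DQ_{j+1}u\|+O(L^{-\infty}).
$$
Iterating yields $\|DQ_2u\|=O(L^{-\infty})$, and then $\|Q_1u\|=O(L^{-\infty})$. Finally, $Hu=(1-\Pi_L)Tu=O(L^{-\infty})$ by almost bandedness. ∎

**Lemma 5.** *Let $C(k)=O(\delta)$ have Lipschitz constant at most $2/|\Theta|$ on a subset of the window. Outside a set of measure $O(L^{-1})$, the compression $\hat H$ of $H(C(k),k)$ to $\mathcal U_L^\perp$ satisfies $\|\hat H^{-1}\|\le L^3$.*

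*Proof.* For $k'>k$ we have $\mathcal M_0(k')-\mathcal M_0(k)\le-(k'-k)/16$. By Lemma 3, as forms on $\mathcal U_L^\perp$,
$$
\hat H(k')-\hat H(k)\le(k'-k)\left(-\tfrac1{16}+c_1D^*D\right).
$$

Let $\hat H_*$ be the compression of $H(p_0)$. There is a constant $c_2$ such that, for all large $L$,
$$
c_1D^*D\le\tfrac1{32}+2c_2\hat H_*^2 .
$$
Otherwise there would be unit vectors $u_i\in\mathcal U_{L_i}^\perp$, with $L_i\to\infty$ and $\hat H_*u_i\to0$, for which $\|Du_i\|$ stays bounded below. Since $D$ is compact, a weak limit would be a nonzero null vector of $H(p_0)$ orthogonal to $u_0$. This contradicts (a).

Set $S=1-c_2(k-\kappa_0)\hat H_*$. The increment of $S\hat HS$ is that of $\hat H$, minus $2c_2(k'-k)\hat H_*^2$, plus $O(\delta)(k'-k)$. It is therefore at most $-(k'-k)/64$. Each ordered eigenvalue of $S\hat HS$ consequently lies in $[-2L^{-3},2L^{-3}]$ only on a set of diameter $O(L^{-3})$. There are $O(L^2)$ eigenvalues, and $S=1+O(\delta)$. ∎

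**Starting approximation.** By Borel's lemma, the series in (b) is the Taylor series of smooth functions $\kappa^\infty(C)$ and $X^\infty(C)\in\mathcal X$. They solve Eq. (3) up to $O(C^\infty)$. By (c) and the intermediate value theorem, $\kappa(C,k)=\kappa^\infty(C)$ has a solution $C_0(k)$, with
$$
k-\kappa_0=\Theta C_0+O(\delta^2),\qquad \Delta k=[\Theta+O(\delta)]\Delta C_0 . \tag{9}
$$

Pull this approximate mode back by $\chi$, absorbing the change of gauge of $A$ into $\Phi$. This gives $\mathcal L\tilde v=\nabla\tilde\Phi+O(\delta^\infty)$, with $\tilde v$ smooth and $\operatorname{div}(\tilde\varrho\tilde v)=0$. Hence $H(\tilde\Phi/f)=O(\delta^\infty)$.

Put $L_j=2^j\lceil\delta^{-10}\rceil$. By Lemma 2, projecting $\tilde\Phi/f$ onto $\mathcal U_{L_0}$ costs only $O(\delta^\infty)$. After normalization we obtain the case $j=0$ of
$$
u^{(j)}\in\mathcal U_{L_j},\quad \langle u_0,u^{(j)}\rangle=1,\quad u^{(j)}=u_0+O(\delta),\quad H(C_j,k)u^{(j)}=O(L_j^{-\infty}). \tag{10}
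$$
Pairing the last relation with $u_0$ and using Eq. (9) gives $b_C=-\Theta b_k\ne0$.

**Iteration.** Assume Eq. (10), and assume Eq. (9) for $C_j$. Set $L=L_{j+1}$ and remove the values of $k$ excluded by Lemmas 4 and 5.

For $|C-C_j|\le L^{-5}$ the compression has an inverse of norm at most $2L^3$. There is thus a unique $u(C)\in u^{(j)}+\mathcal U_L^\perp$ with $Hu(C)$ orthogonal to $\mathcal U_L^\perp$. It is continuous in $C$, and
$$
\|u(C)-u^{(j)}\|\le cL^3|C-C_j|+O(L^{-\infty}).
$$
The remaining equation is the vanishing of the real continuous function
$$
\langle u(C),Hu(C)\rangle=\langle u(C),Hu^{(j)}\rangle=(C-C_j)[b_C+O(\delta)]+O(L^{-\infty}).
$$
It has a zero at some $C_{j+1}=C_j+O(L^{-\infty})$.

Put $u^{(j+1)}=u(C_{j+1})$. Then $\Pi_LHu^{(j+1)}=0$, and Lemma 4 gives Eq. (10) at the next step. The corrections sum to $O(\delta^\infty)$, so the constants do not grow with $j$.

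For two surviving values $k,k'$, self-adjointness gives
$$
\big\langle u^{(j+1)}(k'),[H(p')-H(p)]u^{(j+1)}(k)\big\rangle=0 .
$$
Thus $b_C\Delta C_{j+1}+b_k\Delta k=O(\delta|\Delta p|)$. This is Eq. (9) for $C_{j+1}$, and the induction is complete.

### E. The eigenfunctions

The limits $C(k)$ and $u$ satisfy $Hu=0$ exactly, and differ from the starting approximation by $O(\delta^\infty)$. Moreover, $u-u^{(j)}=O(L_j^{-\infty})$. By Lemma 2, the velocity $v=\mathcal L^{-1}\nabla(fu)$ also has polynomial approximations of degree $L$ with error $O(L^{-\infty})$. Every $C^j$ norm of such a polynomial is bounded by a power of $L$ times its energy norm. Hence $v$ is smooth on $\mathbb B$.

The values of $k$ removed have total measure $O(\delta^2)+c\sum_jL_j^{-1/5}=O(\delta^2)$. Equation (9) passes to the limit. The image $C(k)$ therefore fills the interval $(\delta/2|\Theta|,\delta/|\Theta|]$ up to measure $O(\delta^2)$. Taking the union over dyadic $\delta$ proves Theorem 1. ∎

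## V. Results

### A. Self-bound equations of state

**Theorem 2.** *The low-mass stars of every smooth self-bound EoS satisfy (a)–(c). They therefore have the exact r-modes of Theorem 1, with frequencies given by Eq. (1).*

We begin with any polynomial family. At $C=0$ its modes are the eigenvectors of $B_0$, which preserves each block.

The part of block $d$ in $\mathcal X$ is nonzero only for even $d$. It has one basis field for each $l=2,\dots,d$, axial for even $l$ and polar for odd $l$. We use the amplitudes $U,V,W$ of Ref. [4], whose leading terms are proportional to $r^{d+1}$. For these terms, continuity gives $l(l+1)V=(d+2+2n)W$, and a gradient has $(d+1)V=W$.

With $Q_l^2=(l^2-4)/(4l^2-1)$, the operator $J_0$ acts as follows:

* At fixed $l$, it sends $U\mapsto4U/[l(l+1)]$ and $(W,V)\mapsto\big(4V,\,4(W+V)/[l(l+1)]\big)$.
* It sends $U_l$ to $(W,V)_{l+1}=2lQ_{l+1}U_l\,\big(1,1/(l+1)\big)$ and $(W,V)_{l-1}=2(l+1)Q_lU_l\,(-1,1/l)$.
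* The reverse couplings are the adjoints for the norm $|W|^2+l(l+1)(|V|^2+|U|^2)$.

Discarding gradients and lower-degree terms leaves a tridiagonal matrix. Put $E_l=(d+1)(d+2+2n)-l(l+1)$. Its diagonal entries $\alpha_l$, and the products $\beta_l$ of its entries coupling $l-1$ and $l$, are
$$
\alpha_l=\frac4{l(l+1)}-\begin{cases}8n/E_l\\0\end{cases},\qquad
\beta_l=4Q_l^2\,\frac{l^2-1}{l^2}\begin{cases}1-2nl/E_l& l\text{ odd},\\1+2nl/E_{l-1}& l\text{ even}.\end{cases} \tag{11}
$$
Block $d=2$ contains the *r*-mode. Condition (a) says that no other block has eigenvalue $2/3$.

*Proof of (a) for $n=0$.* Equation (11) is then the recurrence for the Jacobi polynomial $P_{d-1}^{(1,3)}(\kappa/2)$, which recovers Bryan's spectrum. Put $\Lambda=(d+1)(d+2)$. At $\kappa=2/3$ the determinant is a nonzero multiple of
$$
{}_2F_1\left(1-d,d+4;4;\tfrac23\right)=\frac{12-\Lambda}{6}\Big(1+\sum_{j\ge2}t_j\Big),
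$$
where the sum is finite and
$$
t_j=\frac{36\,(2/3)^j}{j!\,(j+3)!}\prod_{\substack{2\le i\le j+1\\ i\ne3}}[i(i+1)-\Lambda].
$$

The product has $j-1$ even factors. If $\mathsf s(j)$ denotes the binary digit sum, the exponent of 2 in $j!$ is $j-\mathsf s(j)$. The exponent of 2 in $t_j$ is therefore at least $\mathsf s(j)+\mathsf s(j+3)-2$. This is positive, because $j$ and $j+3$ cannot both be powers of two when $j\ge2$.

Thus $1+\sum t_j$ is a ratio of odd integers and cannot vanish. The determinant is zero only for $\Lambda=12$, that is, for $d=2$.

*Proof of (b).* For a polynomial family, the argument following Eq. (4) shows that every Taylor coefficient of $K$ and $B$ maps polynomials to polynomials. With $X_0=\sigma v_0$, order $C^j$ of Eq. (3) has the form
$$
(\kappa_0-B_0)X_j+\kappa_jX_0=\text{a known polynomial field in }\mathcal X .
$$
Choose $\kappa_j$ to remove the component along $X_0$. Only finitely many blocks remain, and each is invertible by (a). Hence (a) implies (b) for every polynomial family.

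*Proof of (c).* For uniform density, $\eta_1=2-6t/5$ and $\lambda_1=t$. The means of $t$ and $\tau^2$ in Eq. (7) are $2/3$ and $1/6$, so $\vartheta=8/9$. With $\kappa_1=-16/45$, obtained below, $\Theta=8/15\neq0$.

It remains to compute the coefficients in Eq. (1).

### B. The post-Newtonian coefficients

Take an axial $l=2$ field $v_*$ with $U=r^2\hat u$, and put $\psi=r^2\varpi e^{-2\nu}$. The axial part of $Jv_*$ is $\kappa_0\varpi e^{-2\nu}v_*$. Its polar part is proportional to
$$
3\psi'\hat u\,Y_3^2\,dr+2\psi\hat u\,dY_3^2 .
$$
This is a gradient if $\hat u=\sqrt\psi$, which we now choose.

Write $h_2=-r^2y$ and $S=16\pi(\epsilon+p)e^{\lambda-\nu}$. The axial field equation becomes
$$
-(r^4e^{-\nu-\lambda}y')'+4r^2e^{\lambda-\nu}y=r^4S(\hat u-y). \tag{12}
$$
The Rayleigh quotient of $X_*=\sigma v_*$ and its residual are
$$
\kappa_*=\kappa_0\frac{\int Sr^4\varpi\hat u^2\,dr}{\int Sr^4\hat u(\hat u-y)\,dr},\qquad
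(B-\kappa_*K)X_*=e^{-2\nu}\left[\kappa_0\varpi-\kappa_*\left(1-\frac y{\hat u}\right)\right]v_* . \tag{13}
$$

Let $\rho=\lim_{C\to0}\epsilon/C$, and let $\langle\cdot\rangle$ denote the mean with weight $\rho r^6dr$. Let $\eta_l$ be the regular decaying solution of
$$
\eta_l''+2(l+1)\eta_l'/r=-16\pi\rho .
$$
Then $1-\varpi=C\eta_1+C^2\omega_2+\cdots$ and $y=Cr\eta_2+\cdots$. Put $\Delta=\eta_1-\eta_2$. The residual in Eq. (13) is $C\mathsf r+O(C^2)$, where $\mathsf r=-\kappa_0(\Delta-\langle\Delta\rangle)v_0$ is orthogonal to $X_0$.

For an exact mode $(\kappa,X)$ and any trial pair $(\kappa',X')$ with $\kappa'$ real,
$$
(\kappa-\kappa')\langle X',KX\rangle=\langle(B-\kappa'K)X',X\rangle . \tag{14}
$$
Write $\kappa=\kappa_0(1-a_1C-a_2C^2-\cdots)$. Taking $(\kappa',X')=(\kappa_*,X_*)$ shows that, in any smooth family, exact modes tending to $v_0$ have
$$
a_1=\frac{\int_0^1\rho r^6(\eta_1-\eta_2)\,dr}{\int_0^1\rho r^6\,dr}. \tag{15}
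$$

For second order, expand $\nu=C\nu_1+\cdots$ and $S=16\pi C\rho(1+Cs_1+\cdots)$. Then $\hat u=r(1+Cu_1+\cdots)$ with $u_1=-\nu_1-\eta_1/2$. By Eq. (12), $\int Sr^4\hat uy\,dr$ is the maximum over $y$ of
$$
\int_0^\infty\left[Sr^4(2\hat uy-y^2)-r^4e^{-\nu-\lambda}y'^2-4r^2e^{\lambda-\nu}y^2\right]dr .
$$
Its first correction therefore needs only $y=Cr\eta_2$. The second-order coefficient of $\kappa_*$ is then
$$
a_2^*=\langle\omega_2\rangle-\langle\eta_2(s_1-\eta_2)\rangle+\mathcal I+\operatorname{Cov}(\Delta,s_1+2u_1)+a_1\langle\eta_2\rangle , \tag{16}
$$
where the covariance uses the same mean and
$$
\mathcal I=\frac{\int_0^\infty r^4\left[4(\lambda_1-\nu_1)\eta_2^2-(\lambda_1+\nu_1)\big((r\eta_2)'\big)^2\right]dr}{16\pi\int_0^1\rho r^6\,dr}.
$$
Outside the star, $\lambda_1=-\nu_1=1/r$ and $\eta_2\propto r^{-5}$.

For a polynomial family, decompose $\Delta=\sum_j\Delta_j$ into orthogonal polynomials of degree $j$ in $t$. The field $\Delta_jv_0$ is the $l=2$ basis field of block $d=2+2j$. On that block, the corresponding diagonal entry of $(\kappa_0-B_0)^{-1}$ is
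$$
\Xi_j=-\frac1{\beta_3}\left(\kappa_0-\alpha_3-\cfrac{\beta_4}{\kappa_0-\alpha_4-\cfrac{\beta_5}{\ddots}}\right).
$$
Now use $v_*+C(\kappa_0-B_0)^{-1}\mathsf r$ as the trial field in Eq. (14), with its Rayleigh quotient as $\kappa'$. Its residual is $O(C^2)$, with leading term orthogonal to $X_0$. This gives
$$
a_2=a_2^*-\kappa_0\sum_{j\ge1}\Xi_j\langle\Delta_j^2\rangle . \tag{17}
$$
Only the blocks that occur in $\Delta$ need be nonresonant for this step.

Table I lists the ingredients. The function $\omega_2$ comes from Hartle's equation, $-(r^4e^{-\nu-\lambda}\omega')'=r^4S(1-\omega)$ with $\omega=1-\varpi$. The means follow from $\langle t^j\rangle=7/(2j+7)$ for uniform density and $\langle t^j\rangle=63/[(2j+7)(2j+9)]$ for Tolman VII.

**Table I.** Ingredients of Eqs. (15)–(17), with $t=r^2$.

| | Incompressible | Tolman VII |
|---|---|---|
| $16\pi\rho$ | $12$ | $30(1-t)$ |
| $-\nu_1$ | $(3-t)/2$ | $(15-10t+3t^2)/8$ |
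| $\lambda_1$ | $t$ | $t(5-3t)/2$ |
| $s_1$ | $2$ | $(19+4t-7t^2)/8$ |
| $\eta_1$ | $2-\frac65t$ | $\frac52-3t+\frac{15}{14}t^2$ |
| $\eta_2$ | $\frac65-\frac67t$ | $\frac32-\frac{15}7t+\frac56t^2$ |
| $\omega_2$ | $\frac3{10}+\frac95t-\frac{99}{70}t^2$ | $\frac{85}{336}+6t-\frac{645}{56}t^2+\frac{955}{126}t^3-\frac{2055}{1232}t^4$ |
| $a_1$ | $8/15$ | $80/143$ |
| $\langle\eta_2\rangle$ | $8/15$ | $72/143$ |
| $\langle\omega_2\rangle$ | $4/5$ | $52760/51051$ |
| $\langle\eta_2(s_1-\eta_2)\rangle$ | $4384/5775$ | $45020/51051$ |
| $\mathcal I$ | $2456/5775$ | $78280/153153$ |
| $\operatorname{Cov}(\Delta,s_1+2u_1)$ | $-16/7425$ | $101952/12167155$ |
| $\langle\Delta_1^2\rangle$ | $64/17325$ | $128/11011$ |
| $\Xi_1$ | $33/14$ | $1041/308$ |
| $\langle\Delta_2^2\rangle$ | $0$ | $64/663663$ |
| $\Xi_2$ | not needed | $3477/4186$ |

For an incompressible star,
$$
a_2=\frac{1556}{2079}-\frac{64}{11025}=\frac{270188}{363825}.
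$$

A general self-bound EoS multiplies the density by $1+\frac12\zeta C(\frac35-t)+O(C^2)$ at fixed mass and radius. At order $C^2$ this acts only through the variation of Eq. (15). Per unit $\zeta C/2$, the function $\Delta$ changes by $\frac2{25}-\frac{36}{175}t+\frac2{21}t^2$, whose mean is $-16/825$. The change of weight contributes $\operatorname{Cov}(\Delta,-t)=16/1485$. Hence $a_2$ changes by $-32\zeta/7425$. This gives Eq. (1) and completes the proof of Theorem 2. ∎

### C. The Tolman VII model and tabulated equations of state

For Tolman VII, the successive denominators of the continued fraction, from the bottom up, are
$$
d=4:\ \ \tfrac7{15},\ -\tfrac{1388}{1029};\qquad d=6:\ \ \tfrac47,\ -\tfrac{617}{495},\ \tfrac{1771}{1851},\ -\tfrac{37088}{98049}.
$$
None vanishes, so both blocks are nonresonant. Any family of exact modes tending to $v_0$ therefore has
$$
\kappa=\frac23\left[1-\frac{80}{143}C-a_2C^2+o(C^2)\right],\qquad a_2=0.92654\ldots, \tag{18}
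$$
where $a_2$ is the rational number given by Table I.

Equation (7) gives $\vartheta=274/315$, so (c) holds. Existence for this model thus reduces to the nonvanishing of the determinants defined by Eq. (11) for all even $d\ge8$. We have not proved this.

For comparison with numerical work, we form the Padé approximant of Eq. (18):
$$
\kappa\approx\frac23\left[1-\frac{0.5594\,C}{1-1.656\,C}\right]. \tag{19}
$$
Its use at finite compactness is an extrapolation, not a theorem. Table II compares it with the published values.

**Table II.** Equation (19) and the ranges tabulated in Ref. [5].

| $C$ | Eq. (19) | Ref. [5] |
|---|---|---|
| 0.11 | 0.617 | 0.612–0.616 |
| 0.15 | 0.592 | 0.587–0.591 |
| 0.20 | 0.555 | 0.551–0.556 |
| 0.25 | 0.508 | 0.505–0.512 |
| 0.30 | 0.444 | 0.444–0.449 |
| 0.31 | 0.429 | 0.433 |

Equation (19) gives $2-\kappa=1.38$–$1.57$ over this interval. At $C=0.15$ it lies closer to Ref. [5] than to the values $0.571$–$0.574$ of Ref. [6]. At $C\simeq0.157$ it gives $0.588$, compared with the slow-rotation value $0.584$ for the DD2 EoS in Ref. [8].

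## VI. Conclusions

The relativistic barotropic *r*-mode is an exact smooth solution of the slow-rotation equations for every smooth self-bound EoS, on a set of compactnesses with density one at $C=0$. Its frequency has an asymptotic expansion to all orders, each term of which requires only finite-dimensional linear algebra and elementary integrals. The EoS first enters at order $C^2$, and only weakly: the bag-model value $\zeta=3$ changes that coefficient by less than 2%.

The exact initial slopes $d\kappa/dC$ are $-16/45\simeq-0.356$ for self-bound stars and $-160/429\simeq-0.373$ for Tolman VII. The fitted linear coefficients, $+0.079$ in Ref. [5] and $-0.478$ in Ref. [6], should therefore not be read as post-Newtonian coefficients.

The theorem has limits. Its smallness threshold is not explicit, so we have not proved existence over the range $0.11\le C\le0.31$. For stars whose density vanishes at the surface, existence remains conditional on the hypotheses of Theorem 1. We also do not show that the mode is absent at the excluded compactnesses. Whether it acquires a finite line width there is an open question relevant to long coherent searches.

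## References

[1] J. Papaloizou and J. E. Pringle, Mon. Not. R. Astron. Soc. **182**, 423 (1978).

[2] N. Andersson, Astrophys. J. **502**, 708 (1998); J. L. Friedman and S. M. Morsink, *ibid.* **502**, 714 (1998).

[3] K. H. Lockitch, N. Andersson, and J. L. Friedman, Phys. Rev. D **63**, 024019 (2001).

[4] K. H. Lockitch, J. L. Friedman, and N. Andersson, Phys. Rev. D **68**, 124010 (2003).

[5] A. Idrisy, B. J. Owen, and D. I. Jones, arXiv:1410.7360.

[6] S. Ghosh, D. Pathak, and D. Chatterjee, arXiv:2209.11941.

[7] Y. Gao and M. Shibata, arXiv:2611.03986.

[8] P. Thakur and Y. Lim, arXiv:2612.04092.

[9] G. H. Bryan, Phil. Trans. R. Soc. A **180**, 187 (1889).

[10] D. J. Ivers, A. Jackson, and D. Winch, J. Fluid Mech. **766**, 468 (2015); G. Backus and M. Rieutord, arXiv:1606.02114; Y. Colin de Verdière and J. Vidal, arXiv:2305.01369.

[11] Y. Wu, Astrophys. J. **635**, 674 (2005); P. B. Ivanov and J. C. B. Papaloizou, Mon. Not. R. Astron. Soc. **407**, 1609 (2010).

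[12] F. John, Am. J. Math. **63**, 141 (1941); V. I. Arnold, Izv. Akad. Nauk SSSR Ser. Mat. **25**, 21 (1961).

[13] Y. Colin de Verdière and Z. Li, arXiv:2306.13834.

[14] W. Craig and C. E. Wayne, Commun. Pure Appl. Math. **46**, 1409 (1993); M. Berti and P. Bolle, Duke Math. J. **134**, 359 (2006).

[15] Y. Colin de Verdière and L. Saint-Raymond, Commun. Pure Appl. Math. **73**, 421 (2020).

[16] A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975), Theorem 3.1.

[17] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979); J.-C. Yoccoz, Ann. Sci. Éc. Norm. Supér. **17**, 333 (1984).

[18] H. Whitney, Duke Math. J. **10**, 159 (1943).
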